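\documentclass[a4paper, oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esslim}{esslim}
\DeclareMathOperator{\Var}{Var}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{A first-moment proof of hydrodynamics for ASEP\\with weak or opposing reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of L.~Xu on the asymmetric simple exclusion process on $n$ sites, with symmetric part accelerated by $n^\kappa$ and with reservoirs that are either weak or act only against the drift.
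The theorem states that, in the hyperbolic time scale, all local observables follow the entropy solution of the Burgers equation on $[0,1]$ with boundary data $0$ and $1$.
We bound the expected height function by the Hopf--Lax formula from both sides, each time by Jensen's inequality, and obtain local equilibrium from the case of equality.
No logarithmic Sobolev inequality, compensated compactness, two-block estimate or trace theorem is used.
The proof covers every $\kappa\in(0,1)$, whereas the original statement requires $\kappa>1/2$.
\end{abstract}

\section{Introduction}

In the open asymmetric simple exclusion process (ASEP), particles hop on $\{1,\ldots,n\}$ with a drift to the right, and each site holds at most one of them.
A reservoir fills site $1$ at rate $n^\theta\alpha$ and empties it at rate $n^\theta\gamma$.
A second one fills site $n$ at rate $n^\theta\delta$ and empties it at rate $n^\theta\beta$.
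The hydrodynamic problem is to determine the evolution of the density when $n$ is large.

On the infinite lattice, the density follows the entropy solution of the Burgers equation \cite{Rost81,Reza91}.
On an interval, this equation needs boundary conditions, which hold only in the relaxed sense of \cite{BLN79,Otto96}.
Bahadoran \cite{Baha12} derived them by coupling, for reservoirs which imitate the infinite system.
Xu accelerated the symmetric part of the dynamics by a factor $n^\kappa$ and treated strong reservoirs in \cite{Xu21}.
In \cite[Theorem 2.8]{Xu22}, Xu proved that the boundary data are $0$ on the left and $1$ on the right if $\kappa\in(1/2,1)$ and
\begin{itemize}
\item[(1)] $\theta<0$, so that the reservoirs are weak; or
\item[(2)] $\theta=0$ and $\alpha=\beta=0$, so that they only oppose the drift.
\end{itemize}

The proof in \cite{Xu22} derives mesoscopic block estimates from the logarithmic Sobolev inequality \cite{Yau97}, feeds them into stochastic compensated compactness \cite{Fritz04,FritzT04}, and identifies the boundary data with Vasseur's trace theorem \cite{Vass01}.
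The closest other result concerns the segment without reservoirs.
There Labb\'e \cite{Labbe17} obtained the same equation for the density, in a scaling that corresponds to $\kappa\in(0,1)$; see also \cite{LL19,LL20}.
That proof adapts the coupling method of \cite{Reza91,Baha12} and relies on one- and two-block estimates.

In this article we prove Xu's theorem, for all $\kappa\in(0,1)$, without deriving any entropy inequality for the particle system.
Let $H(t,x)$ be a limit of the expected mass to the left of $x$, and let $h(t,x)$ be the value predicted by the Hopf--Lax formula.
Because of the fast symmetric jumps, the law seen near $(t,x)$ is a mixture of Bernoulli measures.
The flux is concave, so mixing can only lower the current, and hence $H\ge h$.
On the other hand, the mean of a suitable exponential of the mass is a subsolution of a linear equation, and this gives $H\le h$.
Thus no current is lost, and by strict concavity the mixture is a single Bernoulli measure.
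The reservoirs enter only through the number of particles they exchange with the system, whose mean is $o(n)$.

Several ingredients are borrowed.
The exponential is G\"artner's microscopic Hopf--Cole transform \cite{Gart88}, used on the closed segment in \cite{Labbe17,LL19,LL20} for fluctuations and mixing times.
A related logarithmic transform leads to a Hamilton--Jacobi limit for another biased dynamics in \cite{LP22}.
Matching Jensen's bound on the current of an exchangeable limit with an opposite bound is the scheme of Rost \cite{Rost81} for the step profile, see \cite[Section VIII.5]{Liggett85}.
The Hopf--Lax formula is the basis of Sepp\"al\"ainen's approach to totally asymmetric systems \cite{Sepp99}.
The picture of the segment as part of a line, empty on the left and full on the right, appears in \cite{Labbe17}.
What we add is the combination of the two bounds, together with a version of G\"artner's transform which absorbs the reservoirs.
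The results quoted without proof are de Finetti's theorem, the classical solution of the Burgers equation on $\bR$, and the uniqueness of the entropy solution, which the statement of the theorem already presupposes.

\section{Model and main result}

\subsection{ASEP with open boundaries}

Fix $p,\sigma>0$, $\kappa\in(0,1)$, $\theta\in\bR$ and nonnegative $\alpha,\beta,\gamma,\delta\in L^\infty(\bR_+)$.
For $n\ge2$ and $\eta\in\{0,1\}^n$, let $\eta^{i,i+1}$ be obtained by exchanging $\eta_i$ and $\eta_{i+1}$, and $\eta^i$ by flipping $\eta_i$.
The process $\eta(t)$ has the generator
\begin{equation}
\label{eq:generator}
  \begin{aligned}
    L_{n,t}f(\eta)=\;&\sum_{i=1}^{n-1}\big[pn\,\eta_i(1-\eta_{i+1})+\sigma n^{1+\kappa}\big]\big[f(\eta^{i,i+1})-f(\eta)\big]\\
    &+n^{1+\theta}\big[\alpha(t)(1-\eta_1)+\gamma(t)\eta_1\big]\big[f(\eta^1)-f(\eta)\big]\\
    &+n^{1+\theta}\big[\delta(t)(1-\eta_n)+\beta(t)\eta_n\big]\big[f(\eta^n)-f(\eta)\big].
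  \end{aligned}
\end{equation}
We write $\bE_n$ for its expectation and $L_n^{\mathrm b}$ for the bulk part in the first line.
The transitions in the other two lines are called \emph{flips}, and $B(t)$ denotes the number of flips up to time $t$.

Every configuration is extended to $\bZ$, and its height function is defined, by
\begin{equation}
\label{eq:extension}
  \eta_i:=0\ \text{ for } i\le0,\qquad \eta_i:=1\ \text{ for } i>n,\qquad N_i:=\sum_{j\le i}\eta_j\ \text{ for } i\in\bZ.
\end{equation}
The added sites take no part in the dynamics.
We use the shifts $(\tau_i\eta)_j=\eta_{i+j}$, and $[y]$ is the largest integer not exceeding $y$.
The Bernoulli product measure on $\{0,1\}^\bZ$ with density $\rho$ is $\nu_\rho$, and $\langle f\rangle(\rho):=\nu_\rho(f)$.

\subsection{The macroscopic equation}

Let $J(u)=u(1-u)$ and let $v_0:[0,1]\to[0,1]$ be measurable.
The limit is described by
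\begin{equation}
\label{eq:cl}
  \partial_tu+p\,\partial_xJ(u)=0,\qquad u|_{x=0}=0,\quad u|_{x=1}=1,\quad u|_{t=0}=v_0.
\end{equation}
We use the same notion of solution as \cite{Xu22}.
A \emph{Lax pair} consists of $F,Q\in\cC^2([0,1])$ with $F''\ge0$ and $Q'=J'F'$.
A \emph{boundary pair} consists of functions $\mathcal F,\mathcal Q$ on $[0,1]^2$ such that, for each $v$, $(\mathcal F,\mathcal Q)(\cdot,v)$ is a Lax pair and $\mathcal F$, $\partial_u\mathcal F$, $\mathcal Q$ vanish at $(v,v)$.

\begin{defn}
\label{defn:ent}
A measurable $u:\bR_+\times[0,1]\to[0,1]$ is an \emph{entropy solution} of \eqref{eq:cl} if
\begin{itemize}
\item[(i)] $\partial_tF(u)+p\,\partial_xQ(u)\le0$ in distributions on $(0,\infty)\times(0,1)$ for every Lax pair;
\item[(ii)] $\esslim_{t\to0+}\int_0^1|u(t,x)-v_0(x)|\,dx=0$;
\item[(iii)] for every boundary pair and every nonnegative $\phi\in\cC_c([0,\infty))$,
\[
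  \esslim_{x\to0+}\int_0^\infty\!\phi(t)\mathcal Q(u(t,x),0)\,dt\le0\le\esslim_{x\to1-}\int_0^\infty\!\phi(t)\mathcal Q(u(t,x),1)\,dt.
\]
\end{itemize}
\end{defn}

There is at most one such function, see \cite{Otto96} and \cite[Theorem 2.7.28]{MNRR96}.
To write it down, extend $v_0$ by $0$ on $(-\infty,0)$ and by $1$ on $(1,\infty)$.
For $x\in\bR$ and $t>0$, set
\begin{equation}
\label{eq:hopf-lax}
  h_0(x):=\int_0^xv_0(y)\,dy,\qquad h(t,x):=\max_{z\in\bR}\left\{h_0(x+z)-\frac{(z+pt)^2}{4pt}\right\},
\end{equation}
and let $h(0,\cdot)=h_0$.
The next statement is the classical solution of the Cauchy problem for $\partial_tw+w\partial_xw=0$ with bounded measurable data, written for $w=p(1-2u)$.
See \cite{Hopf50,Lax57,Kruz70}, or \cite[Sections 6.2 and 11.4]{Daf16}.

\begin{prop}[Hopf--Lax formula]
\label{prop:hopf-lax}
The function $h$ is Lipschitz on $[0,\infty)\times\bR$ and $\partial_th+pJ(\partial_xh)=0$ almost everywhere.
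Its derivative $u:=\partial_xh$ takes values in $[0,1]$, satisfies the inequalities in \textup{(i)} on $(0,\infty)\times\bR$, and $u(t,\cdot)\to v_0$ in $L^1_{\mathrm{loc}}(\bR)$ as $t\to0$.
\end{prop}

\begin{lem}
\label{lem:restriction}
The restriction of $u=\partial_xh$ to $\bR_+\times[0,1]$ is the entropy solution of \eqref{eq:cl}.
\end{lem}

\begin{proof}
Only (iii) has to be checked.
The choices $z=\mp pt$ in \eqref{eq:hopf-lax}, and the bound $h_0(x+z)-h_0(x)\le\max\{z,0\}\le(z+pt)^2/(4pt)$, give
\begin{equation}
\label{eq:h-bounds}
  \max\big\{h_0(x-pt),\,h_0(x+pt)-pt\big\}\le h(t,x)\le h_0(x).
\end{equation}
The outer terms agree when $x\notin(0,1)$.
Hence $u=0$ for $x<0$ and $u=1$ for $x>1$.

Let $\phi\in\cC_c^1((0,\infty))$ be nonnegative and put $G_v(x):=\int\phi(t)\mathcal Q(u(t,x),v)\,dt$ for $v=0,1$.
The entropy inequality on the whole line shows that $G_v'\le C$ in distributions on $\bR$.
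So $G_v(x)-Cx$ agrees almost everywhere with a nonincreasing function.
In particular $G_v$ has one-sided essential limits and can only jump downwards.
Since $G_0=0$ on $(-\infty,0)$ and $G_1=0$ on $(1,\infty)$, we get $G_0(0+)\le0\le G_1(1-)$.
A general $\phi$ is an $L^1$ limit of such functions, and then $G_v$ converges uniformly.
\end{proof}

\subsection{Hydrodynamic limit}

The only assumption on the initial laws is that, for every $\varphi\in\cC([0,1])$,
\begin{equation}
\label{eq:initial}
  \frac1n\sum_{i=1}^n\eta_i(0)\varphi\Big(\frac in\Big)\longrightarrow\int_0^1v_0(x)\varphi(x)\,dx\quad\text{in probability}.
\end{equation}

\begin{thm}
\label{thm:main}
Let $\kappa\in(0,1)$ and assume \eqref{eq:initial}.
Suppose that either \textup{(1)} $\theta<0$, or \textup{(2)} $\alpha=\beta=0$ almost everywhere and $\theta$ is arbitrary.
Let $u$ be the entropy solution of \eqref{eq:cl}.
Then, for every $f=f(\eta_1,\ldots,\eta_\ell)$ and $\psi\in\cC_c(\bR^2)$,
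\begin{equation}
\label{eq:hl}
  \int_0^\infty\frac1n\sum_{i=0}^{n-\ell}f\big(\tau_i\eta(t)\big)\psi\Big(t,\frac in\Big)dt
  \longrightarrow\int_0^\infty\!\!\int_0^1\langle f\rangle(u(t,x))\psi(t,x)\,dx\,dt
\end{equation}
in probability as $n\to\infty$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.8]{Xu22}, where $\kappa>1/2$ and, in case (2), $\theta=0$.
The case $\kappa=0$ is outside the scope of both theorems.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:proof}

Fix $T>0$ such that $\psi(t,\cdot)=0$ for $t\ge T$.
On $\Sigma_T:=[0,T]\times\bR$, define the mean height
\[
  H_n(t,x):=n^{-1}\bE_n\big[N_{[nx]}(t)\big].
\]
There are countably many cylinder sets in $\{0,1\}^\bZ$.
Hence any subsequence has a further subsequence along which $\bE_n[g(\tau_{[nx]}\eta(t))]$ converges weakly-$\star$ in $L^\infty(\Sigma_T)$ for every cylinder indicator $g$.
For almost every $(t,x)$, the limits form a consistent family of finite-dimensional distributions.
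They define a probability measure $\mu_{t,x}(d\xi)$ on $\{0,1\}^\bZ$ such that
\begin{equation}
\label{eq:limit}
  \bE_n\big[g(\tau_{[nx]}\eta(t))\big]\overset{\star}{\rightharpoonup}\mu_{t,x}(g)\quad\text{for every local function } g.
\end{equation}
Along such a subsequence, Propositions \ref{prop:mixture}, \ref{prop:height} and \ref{prop:upper} below give, respectively, the following three facts.
\begin{itemize}
\item[(a)] For almost every $(t,x)$, $\mu_{t,x}=\int\nu_\rho\,\pi_{t,x}(d\rho)$ for a probability measure $\pi_{t,x}$ on $[0,1]$.
\item[(b)] $H_n$ converges in distributions to a Lipschitz function $H$ on $\Sigma_T$, and
\begin{equation}
\label{eq:height}
  H(0,\cdot)=h_0,\qquad\partial_xH=\mu_{t,x}(\xi_0),\qquad\partial_tH=-p\,\mu_{t,x}\big(\xi_0(1-\xi_1)\big).
\end{equation}
\item[(c)] $\limsup_nH_n(t,x)\le h(t,x)$ for all $t\in(0,T]$ and $x\in\bR$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
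By (a) and (b), $\partial_xH=\int\rho\,d\pi_{t,x}$ and $\partial_tH=-p\int J\,d\pi_{t,x}$.
Therefore
\begin{equation}
\label{eq:variance}
  \partial_tH+pJ(\partial_xH)=p\Var(\pi_{t,x})\ge0\quad\text{almost everywhere}.
\end{equation}
For any $c\in\bR$ it follows that
\[
  \partial_tH+c\,\partial_xH\ge p(\partial_xH)^2+(c-p)\partial_xH\ge-\frac{(c-p)^2}{4p}.
\]
The inequality between the outer terms is preserved by mollification, so it can be integrated along every segment of velocity $c$.
For the segment from $(0,x+z)$ to $(t,x)$, we have $c=-z/t$ and obtain $H(t,x)\ge h_0(x+z)-(z+pt)^2/(4pt)$.
Thus $H\ge h$.
Since $0\le H_n\le|x|$, (c) and Fatou's lemma give $H\le h$.

So $H=h$, and the left-hand side of \eqref{eq:variance} vanishes by Proposition \ref{prop:hopf-lax}.
Hence $\pi_{t,x}$ is the Dirac mass at $u=\partial_xh$, which is the entropy solution by Lemma \ref{lem:restriction}.
The limit does not depend on the subsequence, so \eqref{eq:limit} holds along the full sequence with $\mu_{t,x}=\nu_{u(t,x)}$.

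It remains to pass from expectations to convergence in probability.
Fix $k\ge1$ and let $f_k:=k^{-1}\sum_{j=0}^{k-1}f\circ\tau_j$.
As $\psi$ is uniformly continuous, the difference between the two sides of \eqref{eq:hl} equals
\[
  \int_0^T\!\!\int_0^1\Big[f_k\big(\tau_{[nx]}\eta(t)\big)-\langle f\rangle(u)\Big]\psi\,dx\,dt+o(1),
\]
where the error is uniform over trajectories.
Expanding the square and applying \eqref{eq:limit} to $f_k^2$ and $f_k$, we find
\[
  \lim_{n\to\infty}\bE_n\int_0^T\!\!\int_0^1\Big[f_k\big(\tau_{[nx]}\eta(t)\big)-\langle f\rangle(u)\Big]^2dx\,dt
  =\int_0^T\!\!\int_0^1\Var_{\nu_u}(f_k)\,dx\,dt.
\]
The right-hand side is at most $2\ell T\|f\|_\infty^2/k$, because $f\circ\tau_i$ and $f\circ\tau_j$ are independent under $\nu_u$ when $|i-j|\ge\ell$.
Apply the Cauchy--Schwarz inequality and let $k\to\infty$.
\end{proof}

\section{Local equilibrium}

We first prove (a).
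The measures $\mu_{t,x}$ are stationary for the symmetric exclusion, and such measures are known to be exchangeable \cite[Section VIII.1]{Liggett85}.
In one dimension the classical argument is short, so we include it.

\begin{prop}
\label{prop:mixture}
For almost every $(t,x)\in\Sigma_T$, the measure $\mu_{t,x}$ in \eqref{eq:limit} is a mixture of Bernoulli product measures.
\end{prop}

\begin{proof}
By \eqref{eq:extension}, $\mu_{t,x}=\nu_0$ for $x<0$ and $\mu_{t,x}=\nu_1$ for $x>1$.
For a finite set $A\subset\bZ$ and a bond $b=\{j,j+1\}$, let $A^b$ be the image of $A$ under the transposition of $j$ and $j+1$.
Put $\chi_A(\xi):=\prod_{j\in A}\xi_j$ and $g_A:=\sum_b(\chi_{A^b}-\chi_A)$, a sum with at most $2|A|$ nonzero terms.
For $x\in(0,1)$, $i=[nx]$ and large $n$,
\[
  L_{n,t}(\chi_A\circ\tau_i)=\sigma n^{1+\kappa}g_A\circ\tau_i+O(n).
\]
By Dynkin's formula, the integral of $\bE_n[g_A(\tau_i\eta(t))]$ over any subinterval of $[0,T]$ is $O(n^{-\kappa})$.
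By dominated convergence, $\mu_{t,x}(g_A)$ has zero integral over every rectangle in $[0,T]\times[0,1]$.
So, for almost every $(t,x)$, it vanishes for all $A$.
This says that the bounded function $\Phi(A):=\mu_{t,x}(\chi_A)$ is harmonic for the Markov chain which jumps from $A$ to $A^b$ at rate $1$ for each $b$.

Start two copies of this chain from sets $C\cup\{y\}$ and $C\cup\{y'\}$, where $y,y'\notin C$ are distinct.
Apply the same transpositions to both, with one exception: when the two unmatched points are neighbours, the bond between them acts on each copy separately.
Either of these two moves makes the copies equal, and from then on they move together.
The distance between the unmatched points changes by $\pm1$ at rate $2$ each until it reaches $0$, so the copies meet almost surely.
Therefore $\Phi(C\cup\{y\})=\Phi(C\cup\{y'\})$, and $\Phi(A)$ depends only on $|A|$.
The functions $\chi_A$ span the local functions, so $\mu_{t,x}$ is exchangeable.
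By de Finetti's theorem, an exchangeable measure on $\{0,1\}^\bZ$ is a mixture of the $\nu_\rho$.
\end{proof}

\section{Boundary currents and the mean height}

In this section we prove (b), which expresses the conservation of mass.

\begin{prop}
\label{prop:height}
Along a subsequence satisfying \eqref{eq:limit}, $H_n$ converges in distributions to a Lipschitz function $H$ satisfying \eqref{eq:height}.
\end{prop}

We begin with two observations.
First, the initial heights converge uniformly:
\begin{equation}
\label{eq:D}
  D_n:=\sup_{i\in\bZ}\big|n^{-1}N_i(0)-h_0(i/n)\big|\quad\text{satisfies}\quad\bE_n[D_n]\to0.
\end{equation}
Indeed, the supremum may be restricted to $0\le i\le n$ and is at most $1$.
Approximating indicators in \eqref{eq:initial} gives $n^{-1}N_{[nx]}(0)\to h_0(x)$ in probability for each $x$, and both terms in \eqref{eq:D} are $1$-Lipschitz in $i/n$.
Second, a bulk jump changes $N_i$ only if it crosses the bond $\{i,i+1\}$, so
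\begin{equation}
\label{eq:current}
  L_n^{\mathrm b}N_i=-pn\,\eta_i(1-\eta_{i+1})+\sigma n^{1+\kappa}(\eta_{i+1}-\eta_i)\mathbf1_{\{0<i<n\}}.
\end{equation}
This holds for all $i\in\bZ$, since $\eta_i(1-\eta_{i+1})=0$ when $i\le0$ or $i\ge n$.

The assumptions (1) and (2) on the reservoirs are used only in the next lemma.
It is a variant of the mass balance in \cite[Section 5]{Xu22}.

\begin{lem}
\label{lem:flips}
$\bE_n[B(T)]=o(n)$.
\end{lem}

\begin{proof}
Let $B^+$ and $B^-$ count the creations and the removals by the left reservoir up to time $T$.
In both cases, $\bE_n[B^+]\le n^{1+\theta}\int_0^T\alpha\,dt=o(n)$.
Let $k=[n^{(1+\kappa)/2}]<n$ and $V:=k^{-1}\sum_{i=1}^kN_i\in[0,k]$.
A creation at site $1$ raises $V$ by one, a removal there lowers it by one, and flips at site $n$ do not affect it.
In \eqref{eq:current} the first term is nonpositive and the second telescopes, so $L_n^{\mathrm b}V\le\sigma n^{1+\kappa}/k$.
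Hence
\[
  -k\le\bE_n\big[V(T)-V(0)\big]\le\bE_n[B^+]-\bE_n[B^-]+\sigma Tn^{1+\kappa}/k,
\]
and $\bE_n[B^-]=o(n)$ because $\kappa<1$.
The map $(\eta_i)\mapsto(1-\eta_{n+1-i})$ preserves the bulk dynamics and exchanges $(\alpha,\gamma)$ with $(\beta,\delta)$, which gives the same bound at site $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:height}]
The function $H_n(t,x)$ differs from $\int_0^x\bE_n[\eta_{[ny]}(t)]\,dy$ by at most $1/n$.
By \eqref{eq:limit}, it converges in distributions to $H(t,x):=\int_0^x\mu_{t,y}(\xi_0)\,dy$.

A flip changes $N_i$ by at most one.
So Dynkin's formula, \eqref{eq:D} and Lemma \ref{lem:flips} give
\[
  H_n(t,x)=h_0(x)+\frac1n\int_0^t\bE_n\big[(L_n^{\mathrm b}N_{[nx]})(\eta(s))\big]ds+o(1),
\]
uniformly on $\Sigma_T$.
Insert \eqref{eq:current}.
The contribution of its second term, integrated over any interval in $x$, telescopes to $O(n^{\kappa-1})$.
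It therefore tends to zero in distributions, and
\[
  H(t,x)=h_0(x)-p\int_0^t\mu_{s,x}\big(\xi_0(1-\xi_1)\big)ds\quad\text{almost everywhere}.
\]
The two expressions for $H$ identify its distributional derivatives as those in \eqref{eq:height}.
They are bounded, so $H$ has a Lipschitz version, and $|H-h_0|\le pt$ gives the initial value.
\end{proof}

\section{The microscopic Hopf--Cole transform}

We finally prove (c).
This is the step which selects the entropy solution.

\begin{prop}
\label{prop:upper}
For all $t\in(0,T]$ and $x\in\bR$, $\limsup_{n\to\infty}H_n(t,x)\le h(t,x)$.
\end{prop}

Particles jump to the left at rate $r_-:=\sigma n^{1+\kappa}$ and to the right at rate $r_+:=r_-+pn$.
Let $a:=r_+/r_-=1+p\sigma^{-1}n^{-\kappa}$ and $p_n:=n^{-1}r_-\log a$.
Since $0<\kappa<1$,
\begin{equation}
\label{eq:scales}
  p_n\le p,\qquad p_n\to p,\qquad n\log a\to\infty.
\end{equation}
We use G\"artner's transform $a^{N_i}$, divided by $a$ at every flip:
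\[
  Z_i(t):=a^{N_i(t)-B(t)},\qquad\zeta_i(t):=\bE_n\big[Z_i(t)\,\big|\,\eta(0)\big],\qquad i\in\bZ.
\]
Let $X_t$ be a random walk on $\bZ$ started at $0$, which jumps to the left at rate $r_+$ and to the right at rate $r_-$.
We write $\mathbf E$ for the expectation over $X$ alone.

\begin{lem}
\label{lem:linear}
For all $i\in\bZ$ and $t\ge0$, $\zeta_i(t)\le\mathbf E\big[a^{N_{i+X_t}(0)}\big]$.
\end{lem}

\begin{proof}
For every $i\in\bZ$ we have $Z_{i+1}-Z_i=(a-1)\eta_{i+1}Z_i$ and $Z_{i-1}-Z_i=(a^{-1}-1)\eta_iZ_i$.
Hence
\begin{equation}
\label{eq:linear}
  r_-(Z_{i+1}-Z_i)+r_+(Z_{i-1}-Z_i)=pn\,(\eta_{i+1}-\eta_i)Z_i.
\end{equation}
If $0<i<n$, then
\[
  L_n^{\mathrm b}Z_i=\big[r_-(a-1)\eta_{i+1}(1-\eta_i)+r_+(a^{-1}-1)\eta_i(1-\eta_{i+1})\big]Z_i,
\]
which equals the right-hand side of \eqref{eq:linear}.
For all other $i$, $L_n^{\mathrm b}Z_i=0$, while the right-hand side of \eqref{eq:linear} is nonnegative by \eqref{eq:extension}.
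A flip raises $B$ by one and $N_i$ by at most one, so it never increases $Z_i$.
Dynkin's formula for the pair $(\eta,B)$ now gives
\[
  \zeta_i'\le r_-(\zeta_{i+1}-\zeta_i)+r_+(\zeta_{i-1}-\zeta_i)
\]
for all $i\in\bZ$ and almost all times.
The operator on the right is the generator of $X$, so $s\mapsto\mathbf E[\zeta_{i+X_{t-s}}(s)]$ is nonincreasing on $[0,t]$.
Here termwise differentiation is justified because $|\zeta_j|+|\zeta_j'|\le C_na^{|j|}$ and $X$ has all exponential moments.
Compare $s=t$ with $s=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We apply a Chernoff bound to Lemma \ref{lem:linear}.
For $\rho\in[0,1]$, the inequality $e^y-1\ge y$ gives
\begin{equation}
\label{eq:mgf}
  \begin{aligned}
    \mathbf E\big[a^{\rho X_t}\big]&=\exp\big\{tr_-(a^\rho-1)+tr_+(a^{-\rho}-1)\big\}\\
    &=\exp\big\{-tr_-(a^\rho-1)(a^{1-\rho}-1)\big\}\le a^{-np_ntJ(\rho)}.
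  \end{aligned}
\end{equation}
Fix an integer $m\ge1$ and let $I_m:=\{0,1/m,\ldots,1\}$.
We claim that for all $z\in\bR$,
\begin{equation}
\label{eq:affine}
  h_0(x+z)\le h(t,x)+\frac{pt}{m^2}+\max_{\rho\in I_m}\big\{\rho z+ptJ(\rho)\big\}.
\end{equation}
If $|z|\le pt$, then $\rho_z:=(z+pt)/(2pt)$ lies in $[0,1]$, and the claim follows from \eqref{eq:hopf-lax} and the identity
\[
  \frac{(z+pt)^2}{4pt}=\rho z+ptJ(\rho)+pt(\rho-\rho_z)^2.
\]
Otherwise we use $0\le h_0'\le1$ and \eqref{eq:h-bounds}.
They give $h_0(x+z)\le h(t,x)$ for $z<-pt$ and $h_0(x+z)\le h(t,x)+z$ for $z>pt$, so we may take $\rho=0$ and $\rho=1$, respectively.

Let $i=[nx]$.
By \eqref{eq:D} and the monotonicity of $h_0$, $N_{i+X_t}(0)\le nh_0(x+X_t/n)+nD_n$.
Apply Lemma \ref{lem:linear} and \eqref{eq:affine}, bound the maximum of the exponentials by their sum, and use \eqref{eq:mgf}:
\begin{align*}
  \zeta_i(t)&\le a^{n[h(t,x)+pt/m^2+D_n]}\sum_{\rho\in I_m}a^{nptJ(\rho)}\,\mathbf E\big[a^{\rho X_t}\big]\\
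  &\le(m+1)\,a^{n[h(t,x)+pt/m^2+D_n+(p-p_n)t]}.
\end{align*}
By Jensen's inequality, $\bE_n[N_i(t)-B(t)\,|\,\eta(0)]\le\log\zeta_i(t)/\log a$.
Dividing by $n$ and averaging over $\eta(0)$, we obtain
\[
  H_n(t,x)\le h(t,x)+\frac{pt}{m^2}+\bE_n[D_n]+(p-p_n)t+\frac{\log(m+1)}{n\log a}+\frac{\bE_n[B(T)]}n.
\]
The last four terms vanish as $n\to\infty$ by \eqref{eq:D}, \eqref{eq:scales} and Lemma \ref{lem:flips}.
Letting $m\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baha12}
C.~Bahadoran.
Hydrodynamics and hydrostatics for a class of asymmetric particle systems with open boundaries.
\emph{Comm. Math. Phys.}, 310:1--24, 2012.

\bibitem{BLN79}
C.~Bardos, A.~Y. Le Roux and J.-C. N\'ed\'elec.
First order quasilinear equations with boundary conditions.
\emph{Comm. Partial Differential Equations}, 4:1017--1034, 1979.

\bibitem{Daf16}
C.~M. Dafermos.
\emph{Hyperbolic Conservation Laws in Continuum Physics}.
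Fourth edition, Springer, 2016.

\bibitem{Fritz04}
J.~Fritz.
Entropy pairs and compensated compactness for weakly asymmetric systems.
In \emph{Stochastic Analysis on Large Scale Interacting Systems}, Adv. Stud. Pure Math. 39, 2004.

\bibitem{FritzT04}
J.~Fritz and B.~T\'oth.
Derivation of the Leroux system as the hydrodynamic limit of a two-component lattice gas.
\emph{Comm. Math. Phys.}, 249:1--27, 2004.

\bibitem{Gart88}
J.~G\"artner.
Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes.
\emph{Stochastic Process. Appl.}, 27:233--260, 1988.

\bibitem{Hopf50}
E.~Hopf.
The partial differential equation $u_t+uu_x=\mu u_{xx}$.
\emph{Comm. Pure Appl. Math.}, 3:201--230, 1950.

\bibitem{Kruz70}
S.~N. Kru\v zkov.
First order quasilinear equations in several independent variables.
\emph{Math. USSR-Sb.}, 10:217--243, 1970.

\bibitem{Labbe17}
C.~Labb\'e.
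Weakly asymmetric bridges and the KPZ equation.
\emph{Comm. Math. Phys.}, 353:1261--1298, 2017. arXiv:1603.03560.

\bibitem{LL19}
C.~Labb\'e and H.~Lacoin.
Cutoff phenomenon for the asymmetric simple exclusion process and the biased card shuffling.
\emph{Ann. Probab.}, 47:1541--1586, 2019. arXiv:1610.07383.

\bibitem{LL20}
C.~Labb\'e and H.~Lacoin.
Mixing time and cutoff for the weakly asymmetric simple exclusion process.
\emph{Ann. Appl. Probab.}, 30:1847--1883, 2020. arXiv:1805.12213.

\bibitem{LP22}
C.~Labb\'e and E.~Petit.
Hydrodynamic limit and cutoff for the biased adjacent walk on the simplex.
arXiv:2203.04008, 2022.

\bibitem{Lax57}
P.~D. Lax.
Hyperbolic systems of conservation laws II.
\emph{Comm. Pure Appl. Math.}, 10:537--566, 1957.

\bibitem{Liggett85}
T.~M. Liggett.
\emph{Interacting Particle Systems}.
Springer, 1985.

\bibitem{MNRR96}
J.~M\'alek, J.~Ne\v cas, M.~Rokyta and M.~R\r u\v zi\v cka.
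\emph{Weak and Measure-valued Solutions to Evolutionary PDEs}.
Chapman \& Hall, 1996.

\bibitem{Otto96}
F.~Otto.
Initial-boundary value problem for a scalar conservation law.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 322:729--734, 1996.

\bibitem{Reza91}
F.~Rezakhanlou.
Hydrodynamic limit for attractive particle systems on $\bZ^d$.
\emph{Comm. Math. Phys.}, 140:417--448, 1991.

\bibitem{Rost81}
H.~Rost.
Non-equilibrium behaviour of a many particle process: density profile and local equilibria.
\emph{Z. Wahrsch. Verw. Gebiete}, 58:41--53, 1981.

\bibitem{Sepp99}
T.~Sepp\"al\"ainen.
Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process.
\emph{Ann. Probab.}, 27:361--415, 1999.

\bibitem{Vass01}
A.~Vasseur.
Strong traces for solutions of multidimensional scalar conservation laws.
\emph{Arch. Ration. Mech. Anal.}, 160:181--193, 2001.

\bibitem{Xu21}
L.~Xu.
Hydrodynamic limit for asymmetric simple exclusion with accelerated boundaries.
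arXiv:2108.09345, 2021.

\bibitem{Xu22}
L.~Xu.
Hydrodynamics for one-dimensional ASEP in contact with a class of reservoirs.
arXiv:2203.15091, 2022.

\bibitem{Yau97}
H.-T. Yau.
Logarithmic Sobolev inequality for generalized simple exclusion processes.
\emph{Probab. Theory Related Fields}, 109:507--538, 1997.

\end{thebibliography}

\end{document}
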